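\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\def\BB{{\mathbb B}} \def\CC{{\mathbb C}} \def\NN{{\mathbb N}}
\def\RR{{\mathbb R}} \def\SS{{\mathbb S}}
\def\d{\,\mathrm{d}} \def\i{\mathrm{i}} \def\sd{{\mathsf d}}
\def\ve{\varepsilon} \def\Im{\operatorname{Im}}

\begin{document}

\title{Bernstein inequalities on the unit ball for arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{41A17, 42C05, 32U05}
\keywords{Bernstein inequality, Christoffel function, nondoubling weight, unit ball}

\begin{abstract}
The measures on the unit ball of $\RR^d$, $d\ge2$, that satisfy the $L^p$ Markov--Bernstein inequalities are characterized by a single lower bound for the Christoffel function. The condition is the same for all $0<p<\infty$. It implies the inequalities of Beberok and Xu with larger factors, in all directions at once and for all orders, with neither symmetry nor doubling assumed. A weight that vanishes at a regular exponential rate on a closed set is shown to satisfy the condition exactly when the set is porous.
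\end{abstract}

\maketitle

\section{Introduction}

Beberok and Xu \cite{BX} recently strengthened the classical Bernstein inequalities on the unit ball $\BB^d$, $d\ge2$. Put $\varphi(x)=\sqrt{1-|x|^2}$, $D_{i,j}=x_i\partial_j-x_j\partial_i$, and
$$
\Phi_i(x)=\frac{\varphi(x)}{\sqrt{x_i^2+\varphi(x)^2}},\qquad \Phi_{i,j}(x)=\frac1{\sqrt{x_i^2+x_j^2}}.
$$
Their main result \cite[Theorem 3.1]{BX} says that polynomials of degree at most $n$ satisfy
\begin{equation}\label{BX}
\|\Phi_i^r\partial_i^rf\|_{L^p(W)}\le c\,n^r\|f\|_{L^p(W)},\qquad
\|\Phi_{i,j}D_{i,j}f\|_{L^p(W)}\le c\,n\|f\|_{L^p(W)},
\end{equation}
if $1\le p\le\infty$ and $W$ is a doubling weight that is even in each variable. The factor $\Phi_i$ is the one in Baran's pointwise inequality \cite{Ba}. Beberok \cite{Be} has since found the best constant in the first inequality for $p=2$, $r=1$ and the Jacobi weight. He also bounds $\Phi_i|\partial_if|$ pointwise by the classical weighted derivatives. Together with Dai's inequalities for doubling weights \cite{Dai}, that bound already removes the symmetry assumption for $r=1$. The real restriction is therefore doubling.

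In one variable, doubling is sufficient by the work of Mastroianni and Totik \cite{MT} and Erd\'elyi \cite{Er}, and Totik asked which other weights are allowed. Bondarenko and Tikhonov \cite{BT} proved the trigonometric inequality for a class of nondoubling weights that includes $\exp(-|\sin t|^{-\alpha})$, and they gave a separate necessary condition.

We obtain a necessary and sufficient condition on the ball. Let $\lambda_n(\mu;x)$ be the $L^2$ Christoffel function of a measure $\mu$, and let $B(x,t)$ be a ball in the intrinsic distance of $\BB^d$. The condition is
\begin{equation}\label{C}
\mu\big(B(x,\tfrac1n)\big)\le C_\mu\,\lambda_n(\mu;x),\qquad x\in\BB^d,\quad n\in\NN.
\end{equation}
It implies \eqref{BX} for every $p>0$, with a larger factor and with a supremum over all directions inside the norm. It also gives angular inequalities of every order. Conversely, \eqref{C} follows if, for a single $p<\infty$, the rotation invariant form of \eqref{BX} holds, or if the classical Bernstein and Markov inequalities hold.

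The proof lifts the problem to the sphere, where two difficulties arise. Condition \eqref{C} involves only values at real points, and it has to control derivatives. It is also an $L^2$ condition, and it has to control every $L^p$. Polynomials in several variables cannot be factored through their zeros, so we use the Ohsawa--Takegoshi theorem instead. It supplies polynomials that imitate fractional powers of given ones.

Section 2 collects the tools. The main theorem is stated in Section 3, where it is reduced to the sphere and illustrated by examples. Section 4 proves the results on the sphere and does not depend on Section 3.

The letter $c$ stands for positive constants that are independent of the degree, the polynomial and the points. We write $X\lesssim Y$ for $X\le cY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$.

\section{Preliminary}

The first subsection relates the ball to the sphere, the second lists some auxiliary polynomials, and the third contains the complex analysis.

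\subsection{Measures on the ball and on the sphere}
Polynomials have complex coefficients, $|z|$ is the Euclidean norm, and $z\cdot w=\sum z_jw_j$. Measures are finite, positive, nonzero and Borel. Let $\SS$ be the unit sphere of $\RR^{d+1}$, with geodesic distance $\sd$ and surface measure $\sigma$. For $x\in\BB^d$ put $\hat x=(x,\varphi(x))$. The distance on the ball is $\sd_\BB(x,y)=\sd(\hat x,\hat y)$. In either space $B(x,t)$ is an open ball, and $\mu$ is doubling if $\mu(B(x,2t))\lesssim\mu(B(x,t))$ for all $x$ and $t$.

Let $\Pi_n^d$ be the space of polynomials of degree at most $n$ on $\RR^d$. The Christoffel function is
$$
\lambda_n(\mu;x)=\inf\Big\{\int_{\BB^d}|f|^2\d\mu:\ f\in\Pi_n^d,\ f(x)=1\Big\}.
$$
If $\Pi_n^d$ has a reproducing kernel $K_n$ in $L^2(\mu)$, then $\lambda_n(\mu;x)=1/K_n(x,x)$.

We call a function on $\SS$ \emph{even} if it is even in $x_{d+1}$, and we identify such functions with functions on $\BB^d$. Thus $\varphi=|x_{d+1}|$, and the polynomials of degree at most $n$ on $\SS$ form the space $\Pi_n=\Pi_n^d\oplus x_{d+1}\Pi_{n-1}^d$. The \emph{lift} $\nu$ of $\mu$ is the average of its images under $x\mapsto(x,\pm\varphi(x))$. It satisfies
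\begin{equation}\label{lift}
\tfrac12\mu(B(x,t))\le\nu(B(\hat x,t))\le\mu(B(x,t)).
\end{equation}
We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\mu)$ or $L^p(\nu)$, and $\|\cdot\|_\infty$ for the uniform norm. The gradient $\nabla_0$ on $\SS$ satisfies $|\nabla_0f|^2=\sum_{i<j\le d+1}|D_{i,j}f|^2$. For even $f$ this reads
\begin{equation}\label{grad}
|\nabla_0f|^2=\varphi^2|\nabla f|^2+\sum_{i<j\le d}|D_{i,j}f|^2=|\nabla f|^2-|x\cdot\nabla f|^2.
\end{equation}

Each $f\in\Pi_n$ extends uniquely to a polynomial function on $\SS_\CC=\{z\in\CC^{d+1}:z\cdot z=1\}$. For $x\in\SS$ we define
$$
M_tf(x)=\max_{y\in\SS,\ \sd(x,y)\le t}|f(y)|,\qquad f_t^*(x)=\max_{z\in\SS_\CC,\ |z-x|\le t}|f(z)|.
$$

\subsection{Localized polynomials}
Put $\Gamma_N(x,z)=1+N|x-z|$. If a measure $\eta$ gives bounded mass to all balls of radius $1/N$, then summation over annuli shows
\begin{equation}\label{ann}
\int_{\sd(x,y)\ge L/N}\Gamma_N(x,y)^{-d-1}\d\eta(x)\lesssim\frac1{1+L},\qquad L\ge0.
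\end{equation}

\begin{lem}\label{cover}
Let $0<a\le1$ and $0<p<\infty$. If a continuous function $g$ satisfies
$$
\nu\big(B(x,\tfrac an)\big)|g(x)|^p\lesssim\int_\SS|g(y)|^p\,\Gamma_n(x,y)^{-d-1}\d\nu(y),\qquad x\in\SS,
$$
then $\|M_{a/(2n)}g\|_p\lesssim\|g\|_p$.
\end{lem}

\begin{proof}
Take a maximal $\frac a{4n}$-separated set $\{y_j\}$, so that the balls $B_j=B(y_j,\frac a{4n})$ cover $\SS$. Let $x_j$ maximize $|g|$ on the closure of $B(y_j,\frac{3a}{4n})$. Then $M_{a/(2n)}g\le|g(x_j)|$ on $B_j$, and $B_j\subset B(x_j,\frac an)$. Sum the hypothesis over the $x_j$, using $\sum_j\Gamma_n(x_j,y)^{-d-1}\lesssim1$.
\end{proof}

Let $T_m$ be the Chebyshev polynomial. For $x\in\SS$, the Fej\'er kernel
$$
\tau_{m,x}(z)=\frac{1-T_m(z\cdot x)}{m^2(1-z\cdot x)}
$$
lies in $\Pi_{m-1}$. For $m\ge2$ and $y\in\SS$,
\begin{equation}\label{fejer}
0\le\tau_{m,x}(y)\lesssim\Gamma_m(x,y)^{-2},\qquad 1-\tau_{m,x}(y)\sim\min\{1,m^2|x-y|^2\}.
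\end{equation}
Let $P_{N,x}=\tau_{m,x}^k$ with $m=\lfloor N/k\rfloor+1$, where the fixed integer $k$ is as large as each application requires. Then $P_{N,x}\in\Pi_N$ is nonnegative on $\SS$, $P_{N,x}(x)=1$, $\nabla_0P_{N,x}(x)=0$, and
\begin{equation}\label{peak}
|P_{N,x}(z)|\lesssim\Gamma_N(x,z)^{-k},\qquad z\in\SS_\CC,\quad|\Im z|\le 2/N.
\end{equation}
Indeed, $z\cdot x=\cos\theta$ with $|\Im\theta|\le|\Im z|$, so $T_m(z\cdot x)$ and $\tau_{m,x}(z)$ are bounded. The decay comes from $\operatorname{Re}(1-z\cdot x)=\frac12|z-x|^2-|\Im z|^2$.

For $0<t\le1$ and $m\ge0$ let $Y_{m,x,t}(y)=T_m\big(1+2\frac{y\cdot x-\cos t}{1+\cos t}\big)$. Since $T_m(\cosh u)=\cosh mu$, we have, for $0<\theta<1$,
\begin{equation}\label{cheb}
\begin{gathered}
|Y_{m,x,t}|\le1\ \text{ off }B(x,t),\qquad |Y_{m,x,t}|\le e^{2mt}\ \text{ on }\SS,\\
Y_{m,x,t}(y)\ge\tfrac12e^{\sqrt\theta\,mt/2}\quad\text{if }\sd(x,y)\le(1-\theta)t.
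\end{gathered}
\end{equation}

Two even polynomials will handle the boundary of the ball. With $\varphi=\sin\theta$, the first is
$$
q_m=1-\Big(\frac{\sin(m+1)\theta}{(m+1)\sin\theta}\Big)^2=\sum_{l=1}^m\frac{4(m+1-l)}{(m+1)^2}\sin^2l\theta\ \in\Pi_{2m}^d.
$$
As $|x|=\cos\theta$ on the ball, these two expressions give
\begin{equation}\label{q}
q_m\sim\min\{1,m^2\varphi^2\},\qquad|\nabla q_m|\gtrsim m^2\ \text{ where }\varphi\le\tfrac1{2m}.
\end{equation}
The second is a Jackson mean of $|\sin\theta|$ plus $c/n$. It is a polynomial $\varphi_n\in\Pi_n^d$ with
\begin{equation}\label{jack}
\varphi\le\varphi_n\le\varphi+c/n,\qquad|\nabla_0\varphi_n|\le1.
\end{equation}

\subsection{Polynomials on the complex sphere}

\begin{lem}\label{taylor}
There is $t_0=t_0(d)\in(0,1)$ with the following property. Let $\|f\|$ denote either $\|f\|_p$ with $0<p<\infty$, or $\|\omega f\|_\infty$ with a continuous $\omega>0$. Suppose that $M\ge1$ and $\|D_{i,j}f\|\le M\|f\|$ for all $f\in\Pi_n$ and $i<j\le d+1$. Then $\|f^*_{t_0/M}\|\le c\|f\|$ on $\Pi_n$, where $c$ depends only on $d$ and $p$.
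\end{lem}

\begin{proof}
By the inverse function theorem and rotation invariance, every $z\in\SS_\CC$ with $|z-x|\le t_0$ equals $e^Zx$, where $Z=vx^T-xv^T$, $v\cdot x=0$ and $|v|\le2|z-x|$. Taylor's formula for $t\mapsto f(e^{tZ}x)$ gives
$$
f^*_{t_0/M}\le\sum_{l\ge0}\frac{(4t_0/M)^l}{l!}\sum|D_{i_1,j_1}\cdots D_{i_l,j_l}f|.
$$
The inner sum has $\binom{d+1}2^l$ terms. Each has norm at most $M^l\|f\|$, because the $D_{i,j}$ preserve $\Pi_n$. Now use the triangle inequality, for $\|\cdot\|^p$ if $p<1$.
\end{proof}

We need Ohsawa's form of the Ohsawa--Takegoshi theorem \cite{OT}. The following is the main theorem of \cite{Oh} for the trivial bundle and a submanifold consisting of one point.

\begin{thm}\label{ohsawa}
Let $u$ be plurisubharmonic on a pseudoconvex domain $\Omega\subset\CC^m$, and let $u(z_0)>-\infty$. There is a holomorphic function $F$ on $\Omega$ with $F(z_0)=e^{u(z_0)}$ and
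$$
\int_\Omega|F|^2e^{-2u}(1+|z-z_0|^2)^{-m-1}\d V\le c_m,
$$
where $c_m$ depends only on $m$.
\end{thm}

The idea of imitating a plurisubharmonic function by extension from one point is due to Demailly \cite{De}. We apply it at scale $1/N$.

\begin{lem}\label{power}
Let $h=|f_1|^{s_1}|f_2|^{s_2}$, where $f_1,f_2\in\Pi_n$, $s_1,s_2\ge0$ and $s=s_1+s_2$. Let $x_0\in\SS$, $h(x_0)>0$, $k\in\NN$, and let $N\ge sn+2d+3$ be an integer. There is $G\in\Pi_{2N}$ with $G(x_0)=h(x_0)$ and
$$
|G(z)|\le c_{d,k}(Nt)^{-d-1}\,\Gamma_N(x_0,z)^{-k}\max_{\zeta\in\SS_\CC,\ |\zeta-z|\le t}h(\zeta)
$$
for all $0<t\le1/N$ and all $z\in\SS_\CC$ with $|\Im z|\le2/N$.
\end{lem}

\begin{proof}
The domain $\Omega=\{z\in\CC^{d+1}:|z\cdot z-1|<\frac12\}$ is pseudoconvex, and $\pi(z)=z/\sqrt{z\cdot z}$ retracts it holomorphically onto $\SS_\CC$. Apply Theorem \ref{ohsawa} to $u=\log h\circ\pi$ after a dilation by $N$. We obtain $F$ with $F(x_0)=h(x_0)$ and
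$$
\int_\Omega|F|^2(h\circ\pi)^{-2}\,\Gamma_N(x_0,\cdot)^{-2d-4}\d V\lesssim N^{-2d-2}.
$$
For $z$ and $t$ as in the statement, we have $|z|\le2$. The mean value inequality on the ball of radius $ct$ about $z$ gives
$$
|F(z)|\lesssim(Nt)^{-d-1}\,\Gamma_N(x_0,z)^{d+2}\max_{\zeta\in\SS_\CC,\ |\zeta-z|\le t}h(\zeta).
$$

For an arbitrary $z\in\SS_\CC$, the ball of radius $1/(8|z|)$ about $z$ lies in $\Omega$. The same argument gives $F(z)=O(|z|^{sn+2d+3})=O(|z|^N)$. Separating the even and odd parts in $z_{d+1}$, write $F=F_0(z')+z_{d+1}F_1(z')$ on $\SS_\CC$, with $F_0$ and $F_1$ entire on $\CC^d$. By Liouville's theorem, $F_0$ and $(1-z'\cdot z')F_1$ are polynomials of degree at most $N$ and $N+1$. An entire quotient of polynomials is a polynomial, so $F\in\Pi_N$. Take $G=FP_{N,x_0}$ and use \eqref{peak}.
\end{proof}

\section{$L^p$ Bernstein Inequalities for Arbitrary Measures}

We state the theorem and three examples in the first subsection. The other two subsections contain their proofs.

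\subsection{Main result}
For a unit vector $\xi\in\RR^d$, let $\partial_\xi=\xi\cdot\nabla$ and
$$
\Phi_{\xi,n}(x)=\left(\frac{\varphi(x)^2+n^{-2}}{(x\cdot\xi)^2+\varphi(x)^2+n^{-2}}\right)^{1/2},\qquad\Phi_\xi=\lim_{n\to\infty}\Phi_{\xi,n}.
$$
Then $\varphi\le\Phi_\xi\le\Phi_{\xi,n}\le1$ and $\Phi_{e_i}=\Phi_i$. Also $\Phi_\xi(x)=1$ when $\xi\perp x$. Expressions that contain $\Phi_{i,j}$ are taken to be zero where $x_i=x_j=0$.

\begin{thm}\label{main}
Let $d\ge2$ and let $\mu$ be a measure on $\BB^d$. The following are equivalent, each inequality being required for all $n\in\NN$, all $f\in\Pi_n^d$ and all indices.
\begin{enumerate}
\item[(i)] The Christoffel function satisfies \eqref{C}.
\item[(ii)] For every $0<p<\infty$ and every $r\in\NN$,
\begin{align}
\Big\|\sup_{|\xi|=1}\Phi_{\xi,n}^r|\partial_\xi^rf|\Big\|_p&\le c\,n^r\|f\|_p,\label{m1}\\
\big\|\Phi_{i,j}\min\{\Phi_{i,j},n\}^{r-1}D_{i,j}^rf\big\|_p&\le c\,n^r\|f\|_p.\label{m2}
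\end{align}
\item[(iii)] For some $0<p<\infty$, and for $r=1$ and $r=2$,
$$
\Big\|\sup_{|\xi|=1}\Phi_\xi^r|\partial_\xi^rf|\Big\|_p\le c\,n^r\|f\|_p.
$$
\item[(iv)] For some $0<p<\infty$, the classical Bernstein and Markov inequalities hold:
$$
\|\varphi\,\partial_if\|_p\le c\,n\|f\|_p,\qquad\|D_{i,j}f\|_p\le c\,n\|f\|_p,\qquad\|\partial_if\|_p\le c\,n^2\|f\|_p.
$$
\end{enumerate}
The constant in {\rm(ii)} depends only on $d$, $p$, $r$ and $C_\mu$.
\end{thm}

The first example shows that the theorem contains \eqref{BX}. For doubling weights, Christoffel function estimates of this kind go back to \cite{MT}.

\begin{exam}\label{ex1}
Every doubling measure satisfies \eqref{C}, with $C_\mu$ depending only on $d$ and the doubling constant.
\end{exam}

For the second example, let $E$ be a nonempty closed proper subset of $\BB^d$, and put $\delta(x)=\sd_\BB(x,E)$. The set $E$ is \emph{porous} if there is $\eta\in(0,1)$ such that every ball of radius $t\le1$ contains a point where $\delta\ge\eta t$. Let $\alpha>0$. Let $Q$ equal $+\infty$ on $E$ and, as an even function on $\SS$, be $C^2$ elsewhere, with
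\begin{equation}\label{Q}
Q\sim\delta^{-\alpha},\qquad|\nabla_0Q|\lesssim\delta^{-\alpha-1},\qquad|\nabla_0^2Q|\lesssim\delta^{-\alpha-2}.
\end{equation}
The regularized distance \cite[Chapter VI]{St} provides such a $Q$ for every $E$.

\begin{exam}\label{ex2}
Let $\mu_0$ be doubling. The measure $e^{-Q}\mu_0$ satisfies \eqref{C} if and only if $E$ is porous. In particular, \eqref{m1} and \eqref{m2} hold for the nondoubling measures $e^{-\varphi^{-\alpha}}\mu_0$, $e^{-|x|^{-\alpha}}\mu_0$ and $e^{-|x_1|^{-\alpha}}\mu_0$.
\end{exam}

It is observed in \cite[Remark 3.2]{BX} that the factor $\Phi_{i,j}^r$ is in general too large when $r\ge2$. The last example determines when it can replace the factor in \eqref{m2}.

\begin{exam}\label{ex3}
Let $\mu$ be doubling, $r\ge2$ and $0<p<\infty$. Then $\|\Phi_{i,j}^rD_{i,j}^rf\|_p\le c\,n^r\|f\|_p$ holds for all $n$ and $f\in\Pi_n^d$ if and only if
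\begin{equation}\label{axis}
\int_{B(x,t)}(t\,\Phi_{i,j})^{(r-1)p}\d\mu\lesssim\mu(B(x,t))
\end{equation}
for all small $t$ and all $x$ with $x_i=x_j=0$. For the Jacobi weights this means $(r-1)p<2$.
\end{exam}

\begin{rem}
Inequalities \eqref{m1} and \eqref{m2} also hold in the uniform norm. The proof below applies, since Lemma \ref{taylor} is then available with $M=n$.
\end{rem}

\begin{rem}
One cannot omit $r=2$ from (iii), or the Markov inequality from (iv). Let $\mu$ be Lebesgue measure plus surface measure on the boundary, and let $p=1$. Then $\|\nabla_0f\|_1\lesssim n\|f\|_1$ by \eqref{grad}, and $\Phi_\xi|\partial_\xi f|\le|\nabla_0f|$. However, $g=|x|^{2n}$ has $\|g\|_1\sim1$ and $\|\varphi g\|_1\sim n^{-3/2}$. This violates \eqref{schur} below, which follows from (iv). The measures that satisfy only the first order Bernstein inequalities thus form a larger class, which we do not describe.
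\end{rem}

\subsection{Proof of Theorem \ref{main}}
For a measure $\nu$ on $\SS$ and $0<p<\infty$, consider two properties, each required for all $n\in\NN$ and $f\in\Pi_n$:
\begin{gather}
\nu\big(B(x,\tfrac an)\big)|f(x)|^p\le c\|f\|_p^p\quad\text{for all }x\in\SS\text{ and a fixed }a\in(0,1],\tag{N$_p$}\\
\|\nabla_0f\|_p\le c\,n\|f\|_p.\tag{B$_p$}
\end{gather}
Theorem \ref{sphere} below shows that these properties, for all values of $p$, are equivalent to each other, and that one may take $a=1$. Here $\nu$ is the lift of $\mu$. Our hypotheses concern only even polynomials. We reach the odd ones through the Schur inequality
\begin{equation}\label{schur}
\|g\|_p\lesssim n\|\varphi g\|_p,\qquad g\in\Pi_n^d.
\end{equation}

\medskip\noindent
{\it {\rm(i)} implies {\rm(N$_2$)}.}
Let $g\in\Pi_n^d$. Apply \eqref{C}, with $2n$ in place of $n$, to the product of $g$ and the even part of $P_{n,x}$. That even part is at least $\frac12$ at $x$. By \eqref{lift} and the symmetry of $\nu$,
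\begin{equation}\label{loc}
\nu\big(B(x,\tfrac1{2n})\big)|g(x)|^2\lesssim\int_\SS|g(y)|^2\,\Gamma_n(x,y)^{-d-3}\d\nu(y).
\end{equation}
Lemma \ref{cover} now gives
\begin{equation}\label{evenmax}
\|M_{1/(4n)}g\|_2\lesssim\|g\|_2,\qquad g\in\Pi_n^d.
\end{equation}

For a unit vector $v\in\RR^d$, let $R_{v,t}$ be the rotation by the angle $t$ in the plane of $v$ and $e_{d+1}$. The operator $C_tg=\frac12(g\circ R_{v,t}+g\circ R_{v,-t})$ preserves $\Pi_n^d$. By \eqref{evenmax} it is uniformly bounded there for $|t|\le\frac1{4n}$. Since $g=2C_t^2g-C_{2t}g$, we get $\|g\|_2\lesssim\|C_tg\|_2+\|C_{2t}g\|_2$. Averaging over $v$ and $|t|\le\frac1{24n}$ yields
\begin{equation}\label{avg}
\|g\|_2^2\lesssim\mathbb E\,\|g\circ R_{v,t}\|_2^2,
\end{equation}
where $v$ is uniformly distributed and $t$ is uniform in $[-\frac1{12n},\frac1{12n}]$.

Fix $x=(x',x_{d+1})\in\SS$ and a small $\ve>0$. We claim that the event
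$$
\varphi(R_{v,t}x)=|x_{d+1}\cos t+(x'\cdot v)\sin t|<\ve/n
$$
has probability at most $c\sqrt\ve$. It is empty if $|x_{d+1}|\ge\frac12$. Otherwise $|x'\cdot v|<\sqrt\ve$ has probability at most $c\sqrt\ve$, and for every other $v$ the event confines $t$ to an interval of length $c\sqrt\ve/n$. This proves the claim.

Off this event, $q_n(R_{v,t}x)\gtrsim\ve^2$ by \eqref{q}. Hence \eqref{avg} and \eqref{evenmax} give
\begin{align*}
\|g\|_2^2&\lesssim\sqrt\ve\,\|M_{1/(4n)}g\|_2^2+\ve^{-4}\|M_{1/(12n)}(q_ng)\|_2^2\\
&\lesssim\sqrt\ve\,\|g\|_2^2+\ve^{-4}\|q_ng\|_2^2.
\end{align*}
Since $q_n\lesssim n\varphi$, a small fixed $\ve$ gives \eqref{schur} for $p=2$.

Next, $\varphi(x)\le(\varphi(y)+\frac1n)\Gamma_n(x,y)$. So \eqref{loc} and \eqref{schur} imply
$$
\nu\big(B(x,\tfrac1{2n})\big)|x_{d+1}g(x)|^2\lesssim\|(\varphi+\tfrac1n)g\|_2^2\lesssim\|\varphi g\|_2^2.
$$
Even and odd polynomials are orthogonal in $L^2(\nu)$, so (N$_2$) follows.

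\medskip\noindent
{\it {\rm(N$_2$)} implies {\rm(ii)}.}
Fix $p$. By Theorem \ref{sphere} and Lemma \ref{taylor}, there is $a\in(0,1)$ with $\|f^*_{a/n}\|_p\lesssim\|f\|_p$. It suffices to bound the functions in \eqref{m1} and \eqref{m2} at $x$ by $c\,n^rf^*_{a/n}(\hat x)$.

Let $0<\ve<1$, $t\in\CC$ and $|t|\le\ve\,\Phi_{\xi,n}(x)/n$. Put $z=x+t\xi$ and $\varphi=\varphi(x)$. Choose $w$ with $w^2=1-z\cdot z$ and $|w-\varphi|\le|w+\varphi|$. Then
$$
|w-\varphi|\max\{\varphi,|w-\varphi|\}\le|w^2-\varphi^2|=|2t\,x\cdot\xi+t^2|\le\frac{3\ve}n\Big(\varphi+\frac1n\Big).
$$
Treating $\varphi\ge\frac1n$ and $\varphi<\frac1n$ separately, we find $|w-\varphi|\le6\sqrt\ve/n$. For a small fixed $\ve$, the point $(z,w)\in\SS_\CC$ is therefore within $a/n$ of $\hat x$. Cauchy's estimate in $t$ gives
$$
\Phi_{\xi,n}(x)^r|\partial_\xi^rf(x)|\le r!\,(n/\ve)^rf^*_{a/n}(\hat x),
$$
which proves \eqref{m1}.

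The Schwarz lemma in a chart of $\SS_\CC$ gives $|f(\zeta)-f(\hat x)|\lesssim n|\zeta-\hat x|f^*_{a/n}(\hat x)$ for $|\zeta-\hat x|\le a/n$. Put $\rho=(x_i^2+x_j^2)^{1/2}$. A rotation in the $(x_i,x_j)$ plane by a complex angle $t$ with $|t|=\frac a{2(1+n\rho)}$ moves $\hat x$ by at most $2\rho|t|\le a/n$. Cauchy's estimate in $t$ gives
\begin{equation}\label{ang}
|D_{i,j}^rf(x)|\lesssim n\rho\,(1+n\rho)^{r-1}f^*_{a/n}(\hat x),
\end{equation}
which proves \eqref{m2}.

\medskip\noindent
{\it {\rm(ii)} implies {\rm(iii)}, and {\rm(iii)} implies {\rm(iv)}.}
The first implication is clear. For the second, the vector $v_{i,j}=x_ie_j-x_je_i$ is orthogonal to $x$ and has length at most $1$. So the case $r=1$ of (iii) gives the two Bernstein inequalities in (iv). Treating $v_{i,j}$ as a constant vector in $\partial_{v_{i,j}}^2$, we have
$$
(d-1)\,x\cdot\nabla f=\sum_{i<j\le d}\big(\partial_{v_{i,j}}^2f-D_{i,j}^2f\big).
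$$
The case $r=2$ now gives $\|x\cdot\nabla f\|_p\lesssim n^2\|f\|_p$. The Markov inequality follows from \eqref{grad}.

\medskip\noindent
{\it {\rm(iv)} implies {\rm(i)}.}
Let $g\in\Pi_n^d$ and $m\ge n$. Where $\varphi\le\frac1{2m}$, \eqref{q} shows that $m^2|g|\lesssim|\nabla(q_mg)|+|\nabla g|$. Elsewhere $|g|\le2m\varphi|g|$. By the Markov inequality and $q_m\lesssim m\varphi$,
$$
\|g\|_p\lesssim m\|\varphi g\|_p+(n/m)^2\|g\|_p.
$$
Taking $m$ to be a large fixed multiple of $n$ proves \eqref{schur}.

By \eqref{grad}, (B$_p$) holds for even polynomials. For odd ones, \eqref{jack} and \eqref{schur} give
\begin{align*}
\|\nabla_0(x_{d+1}g)\|_p&\lesssim\|g\|_p+\|\varphi_n\nabla_0g\|_p\lesssim\|g\|_p+\|\nabla_0(\varphi_ng)\|_p\\
&\lesssim\|g\|_p+n\|\varphi_ng\|_p\lesssim n\|x_{d+1}g\|_p.
\end{align*}
Since $\nu$ is symmetric, taking the even or odd part is bounded in $L^p(\nu)$. Thus (B$_p$) holds. Theorem \ref{sphere} gives (N$_2$) with $a=1$, and \eqref{C} follows from \eqref{lift}. \qed

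\subsection{Proofs for the examples}
Let $\nu_0$ be the lift of $\mu_0$, normalized to have mass $1$, and let $\nu=e^{-Q}\nu_0$. We regard $E$ as a symmetric subset of $\SS$, which does not affect porosity. By the preceding proof and Theorem \ref{sphere}, \eqref{C} is equivalent to (N$_1$).

\medskip\noindent
{\it Example \ref{ex1} and sufficiency in Example \ref{ex2}.}
Put $\ell=n^{-1/(1+\alpha)}$ and $H=n\ell=\ell^{-\alpha}$. This scale, and the use of a Remez inequality at it, are as in \cite{BT}. Let $Q_n=\min\{Q,KH\}$, where the constant $K$ will be chosen later. For a large fixed $k$, put
$$
b(x)=\int_\SS\Gamma_n(x,y)^{-k}\d\nu_0(y),\qquad\omega=e^{-Q_n}b.
$$
Doubling gives $b(x)\sim\nu_0(B(x,\frac1n))$. Also $(3n)^{-k}\le b\le1$ and $b(x)\le\Gamma_n(x,y)^kb(y)$. By \eqref{Q}, both $Q_n$ and $\log\omega$ are $cn$-Lipschitz. In particular, $\nu(B(x,\frac1n))\lesssim\omega(x)$. We first show that
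\begin{equation}\label{supB}
\|\omega\nabla_0f\|_\infty\lesssim n\|\omega f\|_\infty,\qquad f\in\Pi_n.
\end{equation}

Fix $x$. Let $v=\nabla_0Q(x)$ if $Q(x)<KH$, and let $v=0$ otherwise. Then $|v|\lesssim H/\ell$, and Taylor's formula gives
$$
Q_n(y)\le Q_n(x)+v\cdot y+cH\ell^{-2}|y-x|^2,\qquad|y-x|\le c'\ell.
$$
With $\tau=\tau_{m,x}$ and $m=\lceil1/\ell\rceil+1$, set
$$
V(y)=Q_n(x)+(v\cdot y)\,\tau(y)+c_1H(1-\tau(y)).
$$
For large $c_1$, \eqref{fejer} shows that $Q_n\le V\lesssim H$ on $\SS$. Let $\Theta=\sum_{l\le c_2H}(-V)^l/l!$. For large $c_2$, the remainder estimate for the exponential series gives $\Theta\sim e^{-V}$ and $|\nabla_0\Theta(x)|\lesssim n\Theta(x)$. The polynomial $b(x)f\Theta P_{n,x}$ has degree at most $cn$ and is bounded by $c\|\omega f\|_\infty$. Applying the unweighted Bernstein inequality to it at $x$ proves \eqref{supB}.

Next let $|f|$ attain its maximum at $x$. By porosity, some great circle through $x$ contains an arc of length $\eta\ell$, centered within $\ell$ of $x$, on which $\delta\ge\eta\ell/2$. On this circle, $f$ is a trigonometric polynomial of the arc length $t$ from $x$. It is bounded by $e^{2H}\|f\|_\infty$ on the complex disc $|t|\le2\ell$. The two-constants theorem gives
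\begin{equation}\label{remez}
\|f\|_\infty\le e^{cH}\max_{\delta\ge\eta\ell/2}|f|\le e^{c_0H}\|\omega f\|_\infty.
\end{equation}
Here $c_0$ is independent of $K$, because $Q_n\le Q$. We take $K=c_0+2$.

Let $f\ne0$ and let $\omega|f|$ attain its maximum at $x_0$. By \eqref{remez}, $Q_n(x_0)\le c_0H$. For a small fixed $\ve$ we therefore have $Q=Q_n$ on $B(x_0,\ve/n)$. By \eqref{supB} we also have $|f|\ge\frac12|f(x_0)|$ there. Hence, for every $x$,
$$
\|f\|_1\gtrsim\omega(x_0)|f(x_0)|\gtrsim\nu\big(B(x,\tfrac1n)\big)|f(x)|,
$$
which is (N$_1$). For Example \ref{ex1}, take $Q=Q_n=0$ and $\Theta=1$, and omit \eqref{remez}.

\medskip\noindent
{\it Necessity in Example \ref{ex2}.}
Assume (N$_1$). We use Subsection \ref{rot} with $p=1$. By Lemma \ref{three}, $\nu$ has full support, so $E$ has empty interior. Suppose that $E$ is not porous. Then there is a sequence of balls $B(x,3t)$ with $3t\le1$ along which
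$$
0<\Delta:=\max_{\sd(x,y)\le2t}\delta(y)=o(t).
$$
Put $H=\Delta^{-\alpha}$, which tends to infinity. The ball $B(x,3t)$ contains a ball of radius $\Delta/2$ on which $Q\lesssim H$. Thus $\nu(B(x,3t))\ge e^{-cH}$. Lemma \ref{three} with $N=1$ gives $\nu(B(x,t))\ge e^{-c'H}$.

By \eqref{cheb}, we can choose $N\sim H/t$ so that $Y=Y_{N,x,2t}$ satisfies $\|Y\|_1\ge2$ and $|Y|\le e^{cH}$. At least half of $\|Y\|_1$ comes from $B(x,2t)$. This ball is covered by at most $c\Delta^{-d}$ balls $B(y,2\Delta)$ with $y\in E$. For one of them,
$$
\int_{B(y,2\Delta)}|Y|\d\nu\gtrsim\Delta^d\|Y\|_1.
$$

Note that $N\Delta=o(H)$. By \eqref{lam}, $|Y|\le e^{o(H)}\|Y\|_1/\lambda_{N,1}(y)$ on $B(y,2\Delta)$. The two bounds on $|Y|$ give
$$
\nu(B(y,2\Delta))\ge e^{-o(H)}\lambda_{N,1}(y),\qquad\nu(B(y,2\Delta))\ge e^{-cH}.
$$
The second estimate and \eqref{lam} give $\lambda_{N,1}(y)\ge e^{-c_3H}$. For each fixed $L>1$, the first estimate and Lemma \ref{three} then give
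$$
\nu(B(y,2\Delta/L))\ge e^{-c_3H-o(H)}.
$$
Since $y\in E$, the left side is at most $e^{-cL^\alpha H}$. This is a contradiction for large $L$.

\medskip\noindent
{\it Example \ref{ex3}.}
We may use \eqref{ang} with $a/3$ in place of $a$, so that
$$
\Phi_{i,j}^r|D_{i,j}^rf|\lesssim n^r(1+\Phi_{i,j}/n)^{r-1}f^*_{a/(3n)}.
$$
This suffices outside a $c/n$-neighborhood of $\{x_i=x_j=0\}$. Cover that neighborhood, with bounded overlap, by balls of radius $\frac a{3n}$ centered on this set. On each ball $\sup f^*_{a/(3n)}\le\inf f^*_{a/n}$. Hence \eqref{axis} is sufficient.

Conversely, let $x_i=x_j=0$, and let $f(y)$ be $y_i+\i y_j$ times the even part of $P_{n,\hat x}$. Then $D_{i,j}f=\i f$, and doubling gives $\|f\|_p^p\lesssim n^{-p}\mu(B(x,\frac1n))$. Since $\Phi_{i,j}|f|\gtrsim1$ on $B(x,c/n)$ away from $\{y_i=y_j=0\}$, the inequality for $f$ gives \eqref{axis}.

For a Jacobi weight, the lifted density is a power of $|x_{d+1}|$. So \eqref{axis} reduces to the local integrability of $\rho^{-(r-1)p}$ in the plane. \qed

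\section{Christoffel Function and Bernstein Inequalities on the Sphere}

In this section $\nu$ is any measure on $\SS$, not necessarily symmetric.

\begin{thm}\label{sphere}
For any $p,q\in(0,\infty)$, the properties {\rm(N$_p$)} and {\rm(B$_q$)} are equivalent. If they hold, then {\rm(N$_p$)} holds with $a=1$. The constants in each conclusion depend only on $d$, $p$, $q$ and the constants in the hypothesis.
\end{thm}

The first subsection replaces $\nu$ by a slowly varying weight and compares the masses of concentric balls. The second proves a Bernstein inequality in a weighted uniform norm. The third combines them.

\subsection{Rotations and concentric balls}\label{rot}
Assume (N$_p$) throughout this subsection.

\begin{lem}\label{weight}
There is $A>0$ such that $w_n(x)=\int_\SS e^{-An\sd(x,y)}\d\nu(y)$ satisfies
\begin{equation}\label{two}
\big\|w_n|f|^p\big\|_\infty\lesssim\|f\|_p^p\lesssim n^d\int_\SS|f|^pw_n\d\sigma,\qquad f\in\Pi_n.
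\end{equation}
Moreover, $\lambda_{n,p}(x)=\min\{\|f\|_p^p:f\in\Pi_n,\ f(x)=1\}$ is positive, and
\begin{equation}\label{lam}
\lambda_{n,p}(y)\lesssim e^{An\sd(x,y)}\lambda_{n,p}(x),\qquad\nu(B(x,t))\lesssim e^{Ant}\lambda_{n,p}(x).
\end{equation}
\end{lem}

\begin{proof}
Apply (N$_p$) to $fP_{n,x}$ and use Lemma \ref{cover}. This gives $\|M_{a/(4n)}f\|_p\lesssim\|f\|_p$. For $R\in SO(d+1)$, let $|R|=\max_x\sd(Rx,x)$, which is the largest rotation angle of $R$. Writing $R$ as a power of a rotation of size at most $\frac a{4n}$, we obtain
\begin{equation}\label{R}
\|f\circ R\|_p^p\lesssim e^{A_0n|R|}\|f\|_p^p
\end{equation}
for a constant $A_0$. Put $A=A_0+1$.

Given $x$ and $y$, choose $R$ with $Ry=x$ and $|R|=\sd(x,y)$. Then \eqref{R} gives the first part of \eqref{lam}. Together with (N$_p$) it also gives
$$
\nu\big(B(y,\tfrac an)\big)|f(x)|^p\lesssim e^{A_0n\sd(x,y)}\|f\|_p^p.
$$
Multiply by $e^{-An\sd(x,y)}$ and sum over a maximal $\frac an$-separated set of points $y$. This is the first inequality in \eqref{two}. It shows that the minimum defining $\lambda_{n,p}$ is attained and that $w_n\lesssim\lambda_{n,p}$. Since $\nu(B(x,t))\le e^{Ant}w_n(x)$, the second part of \eqref{lam} follows.

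If $|R|\le\frac1n$, then $\|f\|_p\lesssim\|f\circ R\|_p$, by \eqref{R} applied to $R^{-1}$. Average the $p$-th power over these $R$ with respect to Haar measure. For fixed $y$, the point $Ry$ lies within $\frac1n$ of $y$ and has density at most $cn^d$. Therefore
$$
\|f\|_p^p\lesssim n^d\int_\SS|f(x)|^p\,\nu\big(B(x,\tfrac1n)\big)\d\sigma(x),
$$
which gives the second inequality in \eqref{two}.
\end{proof}

The next lemma takes the place of doubling. For $N=1$ it is an analogue of the necessary condition in \cite{BT}.

\begin{lem}\label{three}
For every $L>1$ there are $c,\kappa>0$ such that, for all $x\in\SS$ and $N\in\NN$, the function $\beta(t)=\nu(B(x,t))/\lambda_{N,p}(x)$ satisfies
$$
\beta(Lt)\le c\,e^{cNt}\beta(t)^\kappa,\qquad0<t\le1/L.
$$
In particular, $\nu$ has full support.
\end{lem}

\begin{proof}
Fix $\theta\in(0,1)$ so small that $\gamma=p\sqrt\theta/2-3A\theta>0$. By iteration, it suffices to bound $\beta((1+\theta)t)$ in this way for all $t\le1$.

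Let $\sd(x,y)\le(1-\theta)t$, and let $G$ be extremal for $\lambda_{N,p}(y)$. By \eqref{lam},
$$
\|G\|_p^p\lesssim e^{ANt}\lambda_{N,p}(x),\qquad|G|^p\le\frac{\lambda_{N,p}(y)}{\lambda_{N,p}}\lesssim e^{2ANt}\ \text{ on }B(x,t).
$$
Test $\lambda_{N+m,p}(y)$ with $GY_{m,x,t}$, where $m\ge0$. By \eqref{lam} and \eqref{cheb},
\begin{align*}
\nu(B(y,3\theta t))&\lesssim e^{3A\theta(N+m)t}\lambda_{N+m,p}(y)\\
&\lesssim e^{5ANt-\gamma mt}\big(\lambda_{N,p}(x)+e^{2pmt}\nu(B(x,t))\big).
\end{align*}
A bounded number of such balls cover $B(x,(1+\theta)t)$. Thus
$$
\beta((1+\theta)t)\lesssim e^{5ANt}\big(e^{-\gamma mt}+e^{2pmt}\beta(t)\big).
$$
If $0<\beta(t)\le1$, take $m=\big\lceil\frac{\log(1/\beta(t))}{(\gamma+2p)t}\big\rceil$, which gives the exponent $\gamma/(\gamma+2p)$. If $\beta(t)=0$, let $m\to\infty$. If $\beta(t)>1$, use \eqref{lam} directly.

Finally, if $x$ is outside the support of $\nu$, then so is all of $B(x,1)$. Repeating this would give $\nu=0$.
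\end{proof}

\subsection{A Bernstein inequality in the uniform norm}
Suppose that the Bernstein inequality fails badly. Then some polynomial oscillates at a very high frequency. Lemma \ref{power} produces polynomials of many intermediate frequencies, all concentrated near one point, and a bound for the Christoffel function leaves no room for them. The following lemma makes this precise.

\begin{lem}\label{freq}
Let $s,A_1>0$, and let $N\ge sn+2d+3$ be an integer. Let $\omega>0$ be a function on $\SS$ such that $\log\omega$ is $A_1N$-Lipschitz and
\begin{equation}\label{nik}
\|\omega G\|_\infty^2\le A_1N^d\int_\SS|\omega G|^2\d\sigma,\qquad G\in\Pi_{2N}.
\end{equation}
Then $\|\omega^{1/s}\nabla_0f\|_\infty\le cN\|\omega^{1/s}f\|_\infty$ for $f\in\Pi_n$, where $c=c(d,s,A_1)$.
\end{lem}

\begin{proof}
Give $\Pi_n$ the norm $\|f\|=\|\omega^{1/s}f\|_\infty$. Let $D$ be the operator $D_{i,j}$ of largest norm, and write $\|D\|=\Lambda N$. We derive a contradiction when $\Lambda$ is large in terms of $d$, $s$ and $A_1$.

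\smallskip\noindent
{\it Step 1: one high frequency.}
For $\zeta\in\CC$ let $U_\zeta=e^{\zeta D/N}$. Thus $U_\zeta f=f\circ R_\zeta$, where $R_\zeta$ is a plane rotation by the angle $\zeta/N$. We have $\|U_\zeta\|\le e^{\Lambda|\zeta|}$, and $\|U_t\|\le e^{A_1|t|/s}$ for real $t$. Define
$$
S_\xi=\int_\RR U_t\,e^{-t^2-\i\xi t}\d t,\qquad\xi\in\RR.
$$
A shift of the contour gives $\|U_{\i y}S_\xi\|\lesssim e^{-\xi y}$ for $-1\le y\le1$. Taking $y=0$ and $y=\operatorname{sgn}\xi$, we get $\|S_\xi\|\lesssim\min\{1,e^{\Lambda-|\xi|}\}$. By Fourier inversion, $2\pi D/N=\int\i\xi S_\xi\d\xi$. Therefore
$$
2\pi\Lambda\le c\Lambda^{2/3}+\int_{\Lambda^{1/3}\le|\xi|\le2\Lambda}|\xi|\,\|S_\xi\|\d\xi.
$$
It follows that $\|S_\xi\|\ge1/\Lambda$ for some $\xi$ with $|\xi|\ge\Lambda^{1/3}$. Normalizing the image of a vector at which $S_\xi$ attains its norm, we find $f\in\Pi_n$ with $\|f\|=1$ and
\begin{equation}\label{one}
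\|U_{\i y}f\|\lesssim\Lambda e^{-\xi y},\qquad\|U_{\i y}\bar f\|\lesssim\Lambda e^{\xi y},\qquad-1\le y\le1.
\end{equation}
Here $\bar f$ is the polynomial with conjugate coefficients. Choose $x_0\in\SS$ with $\omega(x_0)|f(x_0)|^s=1$.

\smallskip\noindent
{\it Step 2: intermediate frequencies.}
For $1\le j\le J=\lfloor\Lambda^{1/6}\rfloor$, choose $\theta_j\in[0,1]$ with $(2\theta_j-1)\xi=j\Lambda^{1/6}$. Put $b=s+d+1$ and fix $k$ with $2k-d>14db$. Let $G_j\in\Pi_{2N}$ be given by Lemma \ref{power} for
$$
h_j=|f|^{s\theta_j}|\bar f|^{s(1-\theta_j)}.
$$
Then $\omega(x_0)G_j(x_0)=1$.

Let $x\in\SS$, $-1\le y\le1$ and $z=R_{\i y}x$, so that $|z-x|\le2/N$. A point of $\SS_\CC$ within $t_0/(2\Lambda N)$ of $z$ has the form $R_{\i y}\zeta$ with $|\zeta-x|\le t_0/(\Lambda N)$. Apply Lemma \ref{taylor} to $U_{\i y}f$ and $U_{\i y}\bar f$, and use \eqref{one}. At such a point we get $\omega(x)h_j\lesssim\Lambda^se^{-sj\Lambda^{1/6}y}$. Hence
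\begin{equation}\label{Gj}
\omega(x)|G_j(R_{\i y}x)|\lesssim\Lambda^b\,e^{-sj\Lambda^{1/6}y}\,\Gamma_N(x_0,x)^{-k}.
\end{equation}

\smallskip\noindent
{\it Step 3: counting.}
Consider the inner product
$$
\langle F,G\rangle=N^d\int_\SS\omega(x)^2\int_\RR(F\bar G)(R_tx)\,e^{-t^2}\d t\d\sigma(x)=N^d\int_\SS F\bar G\,\tilde\omega^2\d\sigma,
$$
where $\tilde\omega(x)^2=\int\omega(R_{-t}x)^2e^{-t^2}\d t\sim\omega(x)^2$. By \eqref{nik}, $\langle G_j,G_j\rangle\gtrsim1$. Let $\psi_j$ be $G_j$ normalized in this inner product.

For $j\ne l$, move the inner integral to the line $\Im t=\operatorname{sgn}(j-l)$. Using \eqref{Gj} and $\omega(x)\le e^{A_1|t|}\omega(R_tx)$ for real $t$, we obtain
$$
|\langle\psi_j,\psi_l\rangle|\lesssim\Lambda^{2b}e^{-s\Lambda^{1/6}}.
$$
For large $\Lambda$, the Gram matrix of the $\psi_j$ thus has norm at most $2$. Applying \eqref{nik} to $G=\sum_j\overline{\psi_j(x)}\,\psi_j$ gives
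\begin{equation}\label{trace}
\omega(x)^2\sum_{j=1}^J|\psi_j(x)|^2\lesssim1,\qquad x\in\SS.
\end{equation}

Let $B=B(x_0,\Lambda^{1/(7d)}/N)$. By \eqref{Gj} with $y=0$ and the choice of $k$,
$$
N^d\int_{\SS\setminus B}|\psi_j|^2\tilde\omega^2\d\sigma\le c\Lambda^{2b-(2k-d)/(7d)}\le\tfrac12.
$$
Integrating \eqref{trace} over $B$ now gives $J/2\lesssim N^d\sigma(B)\lesssim\Lambda^{1/7}$. This is impossible for large $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{sphere}}
If (B$_q$) holds, Lemma \ref{taylor} gives $\|f^*_{a/n}\|_q\lesssim\|f\|_q$ for some $a$. Since $f^*_{a/n}\ge|f(x)|$ on $B(x,\frac an)$, (N$_q$) follows. The statement about $a=1$ is contained in \eqref{lam}. It therefore remains to prove that (N$_p$) implies (B$_q$) for arbitrary $p$ and $q$.

Put $s=q/p$ and $N=Kn$, where $K\ge s+2d+3$ is an integer. Until $K$ is fixed, all constants are independent of it. Let $w=w_{3N}$ and $\omega=w^{1/p}$, so that $\log\omega$ is $(3AN/p)$-Lipschitz. For $G\in\Pi_{2N}$, \eqref{two} applied to $GP_{N,x}$ gives
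$$
|\omega G|^p(x)\lesssim N^d\int_\SS|\omega G|^p(y)\,\Gamma_N(x,y)^{-d-1}\d\sigma(y).
$$
This implies \eqref{nik}. For $p\le2$ use H\"older's inequality, and for $p>2$ use $|\omega G|^p\le\|\omega G\|_\infty^{p-2}|\omega G|^2$.

Let $f\in\Pi_n$ be normalized by $\max w|f|^q=w(x_0)|f(x_0)|^q=1$. Lemmas \ref{freq} and \ref{taylor} give, for a small constant $\ve>0$,
\begin{equation}\label{unif}
w|\nabla_0f|^q\lesssim N^q,\qquad w\,(f^*_{\ve/N})^q\lesssim1.
\end{equation}
After decreasing $\ve$, we also have $|f|\ge\frac12|f(x_0)|$ on $B(x_0,\ve/N)$. We claim that
\begin{equation}\label{mass}
\nu(B(x_0,\ve/N))\gtrsim w(x_0).
\end{equation}

Apply Lemma \ref{power} to $h=|f|^s$. By \eqref{unif}, the resulting $G\in\Pi_{2N}$ satisfies
$$
w(x_0)|G(x_0)|^p=1,\qquad w|G|^p\lesssim\Gamma_N(x_0,\cdot)^{-d-1}.
$$
The measure $\nu/w$ gives bounded mass to balls of radius $1/N$. So \eqref{ann} shows that $\|G\|_p\lesssim1$, while \eqref{two} shows that $\|G\|_p\gtrsim1$. The upper bound and \eqref{two} also give $\lambda_{2N,p}(x_0)\sim w(x_0)$.

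By \eqref{ann} again, there is a constant $L>1$ such that $B(x_0,L/N)$ carries at least half of $\|G\|_p^p$. On this ball $|G|^p\lesssim1/w(x_0)$, and hence
$$
\nu(B(x_0,L/N))\gtrsim w(x_0)\sim\lambda_{2N,p}(x_0).
$$
Now fix $K\ge L$. Lemma \ref{three}, with degree $2N$, radius $\ve/N$ and ratio $L/\ve$, proves \eqref{mass}.

It follows from \eqref{mass} that $\|f\|_q\gtrsim1$. Removing the normalization in \eqref{unif}, we have shown that
$$
w_{3Kn}(x)|\nabla_0f(x)|^q\lesssim n^q\|f\|_q^q,\qquad f\in\Pi_n,\quad x\in\SS.
$$
Apply this, with $2n$ in place of $n$, to $fP_{n,x}$:
$$
w_{6Kn}(x)|\nabla_0f(x)|^q\lesssim n^q\int_\SS|f(y)|^q\,\Gamma_n(x,y)^{-d-1}\d\nu(y).
$$
Integrate in $x$ against $\nu/w_{6Kn}$, which gives bounded mass to balls of radius $1/n$. By \eqref{ann}, the result is (B$_q$). \qed

\end{document}
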